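# The Exact Expressive Power of Monadic Tree Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Monadic Tree Logic* (MTL) is the fragment of *Monadic Second-Order Logic* (MSO) whose set variables range over subtrees. It is known to lie strictly between Monadic Path Logic and MSO. We determine it exactly. Over unordered Kripke trees of arbitrary branching degree, an MSO property is expressible in MTL if and only if it cannot count repetitions along non-branching paths. The same criterion characterises the weak, Noetherian and co-weak variants of MTL inside the corresponding variants of MSO. Definability is decidable in all four cases, and separability by MTL is decidable too. For sentences of the *Graded μ-Calculus*, MTL-definability is EXPSPACE-complete. We also settle the completeness problem for the one-step fragment of that calculus. It misses a first-order property, but it becomes equivalent to MTL once fixpoint variables may be read freely at branching nodes.

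## I. Introduction

*Monadic Second-Order Logic* (MSO) has been the reference language for regular properties of infinite words and trees since the work of Büchi [5] and Rabin [21]. On words, its first-order fragment (FO) is understood in three ways: it defines the regular properties that do not count, it is equivalent to the temporal logic LTL, and membership in it is decidable [8]. On trees, such complete descriptions are rare. For instance, *Monadic Path Logic* (MPL) has a temporal counterpart in CTL\* with counting [17], but this equivalence gives no test for membership.

Benerecetti, Bozzelli, Mogavero and Peron [2] introduced *Monadic Tree Logic* (MTL), which quantifies over subtrees. Their main result is the hierarchy MPL < MTL < MSO, together with its analogues for finite (*weak*) and infinite (*co-weak*) quantification. They also embedded a *one-step* fragment of the Graded μ-Calculus (GMC) into MTL, and its alternation-free part into weak MTL on finitely-branching trees. As their principal open problem, they asked whether these fragments, or slight generalisations of them, are complete. For the alternation-free case on arbitrary trees, they suggested a Noetherian variant of MTL. Their other question was answered in [3], where weak MTL is shown to be incomparable with MPL.

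These results compare MTL with other logics but do not say which properties it defines. The closest earlier positive result concerns antichain logic [23], which is another presentation of MTL. Potthoff and Thomas [20] proved that it captures MSO on *finite, ranked* trees without unary symbols.

We characterise MTL on all Kripke trees. Call a property *non-counting* if, for some $n$, it is unaffected by replacing $u^n$ with $u^{n+1}$ on any family of non-branching paths. The separation of MTL from MSO in [2] rests on counting along such a path. We show that this is the only obstacle, for every variant of the logic (Theorem 1). Definability and separability then become decidable (Theorem 2).

The second part of the article solves the completeness problem. The one-step calculus fails to express even a first-order property (Theorem 3). A small extension of it, the *fork calculus*, is complete (Theorem 4). We also determine the complexity of recognising the GMC sentences that belong to MTL (Theorem 5). The table summarises the equivalences.

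| Logic | is the non-counting part of | and is equivalent to |
|---|---|---|
| MTL | MSO | the fork calculus |
| Noetherian MTL | Noetherian MSO | the alternation-free fork calculus |
| weak MTL | weak MSO | the alternation-free fork calculus, on finitely-branching trees |
| co-weak MTL | co-weak MSO | |

Several ideas are borrowed. The decomposition of trees uses the composition method [22]. The induction on width in Lemma 4 adapts the rank argument of Kupferman and Vardi [15] from words to trees. Storing information about inner nodes in an antichain is the idea of [20], although the code of Lemma 5 is different. The hardness proof is a succinct version of that of Cho and Huynh [7], in the spirit of [16].

## II. Background

**Trees.** Trees are countable, rooted and unordered, with descendant order $\le$. A node counts among its own ancestors and descendants. A *Kripke tree* has no leaves and is labelled over $\Sigma=2^{AP}$. Auxiliary trees may have leaves. A node is *unary* if it has exactly one child, and a *fork* if it has at least two. A tree without unary nodes is *reduced*.

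A *subtree* is a convex set of nodes with a least element. We write ${\downarrow}X$ for the set of ancestors of the nodes of $X$. The set $X$ is *Noetherian* if ${\downarrow}X$ contains no infinite path [6]. It is *well-founded* if $X$ itself contains no infinite $\le$-chain [18]. Noetherian sets and antichains are well-founded. In a finitely-branching tree, the Noetherian sets are the finite ones.

**Logics.** The signature consists of $\le$ and the label predicates. Set variables range over all sets in MSO and over subtrees in MTL. The prefixes W, N and coW restrict them further to finite, Noetherian and infinite sets. Throughout, $(\mathcal L^{\mathrm T},\mathcal L^{\mathrm S})$ is one of the pairs

$$(\mathrm{MTL},\mathrm{MSO}),\quad(\mathrm{WMTL},\mathrm{WMSO}),\quad(\mathrm{NMTL},\mathrm{NMSO}),\quad(\mathrm{coWMTL},\mathrm{coWMSO}).$$

Being a subtree is a first-order condition, so $\mathcal L^{\mathrm T}\le\mathcal L^{\mathrm S}$.

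On Kripke trees, the co-weak logics are equivalent to MTL and MSO extended with a finiteness predicate $\mathrm{Fin}(X)$ (cf. [2, Sec. III-E]). Indeed, a finite set is the complement of an infinite one, and a finite subtree arises from an infinite one by deleting the proper descendants of one of its nodes. Moreover, a set (subtree) is finite iff it includes no infinite set (subtree). From now on, coWMTL and coWMSO denote these extensions. All eight logics are then subsumed by coWMSO, whose satisfiability problem over countable trees is decidable [21].

**Words.** We write $w\equiv_k w'$ if the words $w,w'$ are both finite or both infinite and satisfy the same FO sentences of quantifier rank $k$. This relation is compatible with finite and infinite concatenation, and $u^n\equiv_k u^{n+1}$ for $n\ge 2^k$.

Let $g$ be a morphism from $\Sigma^+$ to a finite semigroup. Two words are *$g$-similar* if they have factorisations $u_1u_2\cdots$ and $v_1v_2\cdots$ of the same finite or infinite length with $g(u_i)=g(v_i)$ for all $i$. Any finitely many regular languages are closed under $g$-similarity for a suitable $g$ [5].

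**Fact 1** (Schützenberger, McNaughton–Papert, Kamp, Thomas, Perrin; see [8]). *If the semigroup is aperiodic, every language closed under $g$-similarity is FO-definable. On finite and infinite words, FO and LTL are equivalent.*

**Fact 2** ([11], [19]). *It is decidable whether two regular languages of finite words, or of infinite words, are separated by an FO sentence.*

**Automata.** An automaton has a finite set $Q$ of states, an initial state, priorities $\Omega:Q\to\mathbb N$, and transitions $\delta(q,a)$. Each transition is a sentence over equality and the unary predicates $Q$. It is monotone in $Q$ and is evaluated on the set of children of a node.

The acceptance game on $T$ has positions $V=T\times Q$. At $(x,q)$, where $x$ has label $a$, Eve offers a set of positions at the children of $x$ that satisfies $\delta(q,a)$, and Adam picks one of them. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

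We also allow the opposite convention, with "odd" in place of "even". Dualising the transitions and switching the convention exchanges the winning regions. These games are positionally determined [10]. An automaton is *weak* if priorities never increase along transitions.

**Fact 3.** *The following hold over all trees.*

1. *Every MSO sentence is equivalent to an automaton with positive first-order transitions* [13], [24].
2. *Every NMSO sentence is equivalent to a weak automaton of this kind, and alternation-free GMC is subsumed by NMSO* [6].
3. *Every coWMSO sentence is equivalent to an automaton with coWMSO transitions.*

Item 3 follows from the construction of [24] (cf. [4]). We give the argument in Appendix I.

## III. Monadic Tree Logic

We split a Kripke tree into its non-branching paths and the reduced tree that they form. Section III-A shows that MTL has only first-order power along the paths. Sections III-B and III-C show that it loses nothing on the reduced tree. Section III-D combines the two, and Section III-E derives the decision procedures.

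### A. Stretches and Skeletons

A *head* of a Kripke tree $T$ is the root or a child of a fork. The *stretch* of a head $h$ is the path from $h$ to the first fork, inclusive. If there is no such fork, it is the infinite path from $h$. The stretches partition $T$, and we write $w_h$ for the word spelled by the stretch of $h$.

The heads, ordered by $\le$, form a reduced tree, the *skeleton* of $T$. Its leaves are the heads of infinite stretches. Conversely, a reduced tree with nonempty finite words at its inner nodes and infinite words at its leaves describes a Kripke tree.

Let $\mathrm{sk}_k(T)$ be the skeleton with each $h$ labelled by the $\equiv_k$-class of $w_h$. A set $L$ of Kripke trees is *$k$-invariant* if membership of $T$ in $L$ depends only on $\mathrm{sk}_k(T)$, up to isomorphism.

**Definition 1.** A *context* $C$ is a leafless tree labelled over $\Sigma\cup\{\bullet\}$ in which $\bullet$ labels only unary nodes, possibly infinitely many. For $u\in\Sigma^+$, the Kripke tree $C[u]$ is obtained by replacing every $\bullet$-node with a path spelling $u$. A set $L$ is *non-counting* if there is an $n\ge1$ such that, for all $C$ and $u$,

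$$C[u^n]\in L\iff C[u^{n+1}]\in L .$$

**Lemma 1.** *Let $\varphi$ be a sentence, possibly using $\mathrm{Fin}$, in which each set quantifier ranges over subtrees, finite subtrees, Noetherian subtrees, or sets of forks. Then $\varphi$ defines a $k$-invariant set for some $k$.*

*Proof.* Let $r$ be the quantifier rank of $\varphi$ and let $k=2r+1$. We play the $r$-round Ehrenfeucht–Fraïssé game on two trees with the same $\mathrm{sk}_k$.

Every object chosen by Spoiler meets each stretch in a possibly empty interval. That interval is described by its first point and, if there is one, its last point. Duplicator copies these points in each stretch, spending at most two rounds of her winning strategy in the first-order game on the two words. One round is always left over, so first and last positions of stretches are preserved.

Her answer therefore meets the same stretches, contains the same heads and forks, and is finite on the same stretches. These data determine whether a set that meets every stretch in an interval is a subtree, a set of forks, finite, or Noetherian. So her answer is legal, and all atomic formulas are preserved. ∎

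The next lemma is an instance of the composition method. Its proof is in Appendix I.

**Lemma 2.** *From a sentence $\varphi$ of $\mathcal L^{\mathrm S}$ one can compute a finite partition $\Theta$ of $\Sigma^+$ and of $\Sigma^\omega$ into regular languages, and a sentence $\varphi^*$ of $\mathcal L^{\mathrm S}$, with the following property. A Kripke tree satisfies $\varphi$ iff its skeleton, with each $h$ labelled by the $\Theta$-class of $w_h$, satisfies $\varphi^*$.*

**Lemma 3.** *A coWMSO-definable set $L$ is non-counting iff it is $k$-invariant for some $k$.*

*Proof.* For $n=2^k$, the trees $C[u^n]$ and $C[u^{n+1}]$ have the same $\mathrm{sk}_k$. This proves one direction.

Suppose that $L$ is non-counting. Take $\Theta$ from Lemma 2, and take $g$ such that its classes are closed under $g$-similarity. A *replacement* substitutes nonempty words for the members of a family of disjoint finite paths of unary nodes. By Lemma 2, a replacement that preserves the $g$-image of each word preserves membership in $L$.

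Put $u\sim v$ if $C[u]\in L\Leftrightarrow C[v]\in L$ for all contexts $C$. This is a congruence on $\Sigma^+$. It has finite index, because $g(u)=g(v)$ implies $u\sim v$. Its quotient is aperiodic, because $L$ is non-counting. We claim:

$$(*)\qquad\text{a replacement of words }u_i\text{ by words }v_i\sim u_i\text{ preserves membership in }L.$$

Fix a representative word for each value of $g$. By the previous paragraph, we may assume that all $u_i$ and $v_i$ are representatives. Then only finitely many pairs $(u_i,v_i)$ occur. We treat these pairs one after another, using a single context for all occurrences of a pair. This proves $(*)$.

From now on, similarity refers to the quotient morphism of $\sim$. Call two finite words *related* if they are equal, or if they have the form $ua$ and $va$ with $u\sim v$ and $a\in\Sigma$. Call two infinite words *related* if a finite sequence of similarities joins them.

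By Ramsey's theorem, $\Sigma^\omega$ is covered by finitely many sets $[u][v]^\omega$, and any two words in one such set are similar. Hence relatedness has finitely many classes. A shortest joining sequence has at most two words in each of these sets, so its length is bounded by a constant.

By Fact 1, all classes of relatedness are FO-definable, so some $\equiv_k$ refines them. Two trees with the same $\mathrm{sk}_k$ are then joined by a bounded number of replacements as in $(*)$. Thus $L$ is $k$-invariant. ∎

### B. Quantification over Well-Founded Sets

**Lemma 4.** *Over all trees, every MSO (resp. coWMSO) sentence is equivalent to one of the same logic whose set quantifiers range over well-founded sets only.*

*Proof.* By Fact 3, it suffices to define the winning region of an automaton. We view a set of positions as a $Q$-tuple of sets of nodes, and call it well-founded if all its components are. An operator on such sets is *definable* if it is given by formulas whose set quantifiers range over well-founded sets. Definable operators are closed under composition, by substituting formulas for membership atoms.

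Let $\mathrm{pre}(Z)$ be the set of positions at which Eve can offer a subset of $Z$. This operator is definable, since transitions quantify only over sets of siblings.

For $U,F\subseteq V$, consider the game that stops at the first position in $U\cup F$, where Eve wins iff that position is in $U$. Let $\mathrm{Win}(U,F)$ be her winning region. We prove the following by induction on $d$.

> For every automaton, $\mathrm{Win}$ is definable on the pairs $(U,F)$ such that $U\cup F$ contains all positions of priority at least $d$.

For large $d$ and $U=F=\emptyset$, this gives the lemma. For $d=0$ we have $\mathrm{Win}(U,F)=U$.

Assume the claim for $d$, and let $U\cup F$ contain all positions of priority above $d$. The complement of $\mathrm{Win}(U,F)$ is $\mathrm{Win}(F\setminus U,U)$ for the dual automaton. So we may assume that priority $d$ is losing for Eve. Let $D$ be the set of positions of priority $d$. For $Z\supseteq U$, put

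$$\mathrm{Safe}(Z)=\mathrm{Win}(Z,F\cup D),$$

which is definable by the induction hypothesis. Set $C_0(Z)=Z$. Let $C_{n+1}(Z)$ be the union of $Z$ and all well-founded $B\subseteq V\setminus F$ such that

$$B\subseteq \mathrm{pre}\bigl(\mathrm{Safe}(C_n(Z\cup B))\bigr).\tag{1}$$

Every $C_n$ is definable. We show that $W:=\mathrm{Win}(U,F)$ equals $C_{|Q|}(U)$.

*Soundness.* We prove $C_n(Z)\subseteq\mathrm{Win}(Z,F)$ by induction on $n$. The case $n=0$ is clear. If $B$ satisfies (1), the induction hypothesis gives $B\subseteq\mathrm{pre}(\mathrm{Win}(Z\cup B,F))$. From a position in $B$, Eve makes one move and then plays to win or to reach $Z\cup B$. She starts again whenever she reaches $B\setminus Z$. These restarts occur at strictly descending nodes, so there are finitely many of them. Hence she wins.

*Completeness.* Fix a positional strategy that wins from all of $W$. Write $v\to v'$ if $v\in W\setminus U$ and the strategy offers $v'$ at $v$. No $\to$-path visits $D$ infinitely often. We can therefore define ordinal ranks on $W$ by

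$$\rho(v)=\sup\{\rho(v')+1 : v\to^+v',\ v'\in D\}.$$

Ranks do not increase along $\to$, and they strictly decrease on entering $D$.

For $v\in W$ and $Z\supseteq U$, let $R(v,Z)$ be the set of positions reachable from $v$ by $\to$-paths that avoid $Z$. This set contains $v$ unless $v\in Z$. Its *width* is the largest number of its positions at a single node. Widths are at most $|Q|$, so it suffices to prove:

$$\text{if }R(v,Z)\text{ has width at most }n,\text{ then }v\in C_n(Z).$$

This is clear when $v\in Z$, which covers the case $n=0$. So let $R=R(v,Z)$ be nonempty and of width at most $n+1$.

The nodes that carry positions of $R$ form a subtree. For such a node $x$, let $m(x)$ be the largest rank of a position of $R$ at $x$. Every position of $R$ other than $v$ has a $\to$-predecessor in $R$, so $m$ does not increase from parent to child.

Let $B$ consist of $v$ and all positions of $R$ at nodes $y$ where $m(y)$ is smaller than at the parent of $y$. Since the ordinals are well-ordered, $B$ is well-founded. It is also disjoint from $F$. Call a position of $R\setminus B$ at $y$ *high* if its rank is $m(y)$, and *low* otherwise.

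- Let $u$ be low. Along a $\to$-path from $u$ that avoids $Z\cup B$, the value of $m$ is constant and ranks do not increase. So $R(u,Z\cup B)$ contains only low positions and has width at most $n$. By induction, $u\in C_n(Z\cup B)$.
- Let $u$ be high, at the node $y$. A predecessor of $u$ in $R$ has rank at most $m(y)=\rho(u)$, because $m$ does not drop at $y$. So the rank does not decrease on entering $u$, and $u\notin D$.

From any position of $R\cup Z$, Eve's strategy thus keeps the play among high positions unless it reaches $C_n(Z\cup B)$. High positions lie outside $F\cup D$, so $R\cup Z\subseteq\mathrm{Safe}(C_n(Z\cup B))$. At a position of $B$, the strategy offers a subset of $R\cup Z$. Hence $B$ satisfies (1), and $v\in C_{n+1}(Z)$. ∎

### C. Coding Sets by Subtrees

A nonempty antichain $A$ is the set of maximal nodes of the subtree ${\downarrow}A$, which is finite or Noetherian whenever $A$ is. So MTL, WMTL and NMTL can quantify over arbitrary, finite and Noetherian antichains, respectively.

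On reduced trees they can also define the parity of the depth of a node $x$. Given a subtree $Y$ containing the root and $x$, call a proper ancestor of $x$ *marked* if it has at least two children in $Y$. Every proper ancestor is a fork, so a finite $Y$ can realise any marking. It suffices to ask for a marking that alternates, starting with a marked root, and to inspect the parent of $x$.

**Lemma 5.** *There is an MTL formula $\mathrm{dec}(x,A_1,\dots,A_4)$ such that every well-founded set $B$ in a reduced tree is defined by $\mathrm{dec}$ from some antichains $A_1,\dots,A_4$. If $B$ is finite (resp. Noetherian), the antichains can be chosen so too, and $\mathrm{dec}$ defines $B$ under the weak (resp. Noetherian) semantics.*

*Proof.* The leaves in $B$ form an antichain. So do the inner nodes in $B$ all of whose children are leaves. Split the rest of $B$ according to the parity of depth. It now suffices to code by one antichain a set $B$ whose nodes have a fixed parity $\varepsilon$ and each have a child that is not a leaf.

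A *station* is a leaf or a node whose depth has parity $\varepsilon$. For a station $x$, let $S(x)$ consist of its grandchildren and those of its children that are leaves. These are the nearest stations strictly below $x$.

Let $N$ be the set of stations in ${\downarrow}B$. Each $x\in N$ has at least two children, one of which is a fork, so $|S(x)|\ge3$. From each station, some sequence of $S$-steps ends outside $N$, since otherwise we could build an infinite chain in $B$. Let $\mathrm{dist}(x)$ be the least number of steps needed.

We define a set $\Lambda$ of stations from the top down. The topmost stations are not in $\Lambda$. For $x\in N$, we put into $\Lambda$ exactly

$$2\,[x\in\Lambda]+[x\in B]\tag{2}$$

members of $S(x)$, where brackets denote truth values in $\{0,1\}$. If this number is positive, we include a member with smaller $\mathrm{dist}$ than $x$. For $x\notin N$, we put in no member of $S(x)$.

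A station $x$ is then in $B$ iff $|S(x)\cap\Lambda|\in\{1,3\}$. The set $A=\Lambda\setminus N$ is an antichain, since every station strictly above a member of $\Lambda$ lies in $N$. It remains to define $\Lambda$ from $A$.

Call a subtree $Y$ a *witness* if every station $y\in Y$ satisfies two conditions:

- $y$ has a descendant in $Y\cap A$;
- $y\in A$, or $Y$ contains at least two members of $S(y)$.

We claim that a station is in $\Lambda$ iff it belongs to a witness.

Given $x\in\Lambda$, take the union of the paths from $x$ to all stations reachable from it by $S$-steps inside $\Lambda$. The second condition holds by (2). The first holds because we can keep decreasing $\mathrm{dist}$ inside $\Lambda$.

Conversely, suppose that a witness $Y$ contains a station $y\notin\Lambda$. Follow the path from $y$ to a descendant in $Y\cap A$, and let $z$ be the last station on it outside $\Lambda$. Then $S(z)$ meets $\Lambda$. By (2), $z\in B$ and $|S(z)\cap\Lambda|=1$. Since $z\notin A$, the witness contains two members of $S(z)$, and one of them is outside $\Lambda$. Repeating the argument from that station yields an infinite chain in $B$, a contradiction.

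Finally, if $B$ is finite or Noetherian, then so is ${\downarrow}\Lambda$. This set includes $A$ and all the witnesses constructed above. ∎

**Proposition 1.** *On reduced trees, $\mathcal L^{\mathrm S}\le\mathcal L^{\mathrm T}$.*

*Proof.* For MSO and coWMSO, first apply Lemma 4. In all four cases, replace each set quantifier by quantifiers over four antichains, and membership by $\mathrm{dec}$. Require the decoded set to be well-founded, finite or Noetherian, as appropriate.

The first requirement says that no path meets the set infinitely often, which MTL can express. The other two say that the set is included in a finite, resp. Noetherian, subtree. An atom $\mathrm{Fin}(X)$ is likewise expressed by inclusion in a finite subtree. ∎

### D. Expressiveness under the Four Semantics

**Theorem 1.** *For each of the four pairs $(\mathcal L^{\mathrm T},\mathcal L^{\mathrm S})$ and each set $L$ of Kripke trees, the following are equivalent.*

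*(a) $L$ is definable in $\mathcal L^{\mathrm T}$.*

*(b) $L$ is definable in $\mathcal L^{\mathrm S}$ and non-counting.*

*(c) There are $k$ and a sentence $\psi$ of $\mathcal L^{\mathrm S}$ such that $T\in L$ iff $\mathrm{sk}_k(T)\models\psi$.*

*The same holds over finitely-branching Kripke trees.*

*Proof.* (a)⇒(b). This follows from Lemmata 1 and 3.

(b)⇒(c). Let $\varphi$ define $L$. By Lemma 3, $L$ is $k$-invariant for some $k$. Fix a word in each $\equiv_k$-class. Replacing every $w_h$ by the word chosen for its class preserves membership in $L$. So we may take for $\psi$ the sentence $\varphi^*$ of Lemma 2, reading each $\equiv_k$-class as the $\Theta$-class of its chosen word.

(c)⇒(a). By Proposition 1, we may take $\psi$ in $\mathcal L^{\mathrm T}$. The heads of $T$ and the $\equiv_k$-classes of their words are FO-definable in $T$. The subtrees of the skeleton are the sets of heads of those subtrees of $T$ that are rooted at a head. Such a set is finite (resp. Noetherian) iff the subtree of $T$ can be chosen so. Hence $\psi$ translates into a sentence of $\mathcal L^{\mathrm T}$ over $T$.

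Finite branching is coWMSO-definable and depends only on the skeleton. The same proof therefore applies within that class. ∎

Since one criterion serves all four pairs, intersections of the logics can be read off directly.

**Corollary 1.** *As classes of properties,*

$$\mathrm{MTL}=\mathrm{coWMTL}\cap\mathrm{MSO},\qquad \mathrm{WMTL}=\mathrm{coWMTL}\cap\mathrm{WMSO},\qquad \mathrm{NMTL}=\mathrm{MTL}\cap\mathrm{NMSO}.$$

*On finitely-branching trees, $\mathrm{WMTL}=\mathrm{MTL}\cap\mathrm{WMSO}$.*

### E. Definability and Separation

A sentence *separates* $\varphi_1$ from $\varphi_2$ if it holds in all models of $\varphi_1$ and in no model of $\varphi_2$.

**Theorem 2.** *It is decidable whether two MSO (resp. coWMSO) sentences are separated by an MTL (resp. coWMTL) sentence. For each of the four pairs, it is decidable whether a sentence of $\mathcal L^{\mathrm S}$ has an equivalent in $\mathcal L^{\mathrm T}$.*

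*Proof.* Apply Lemma 2 to $\varphi_1$ and $\varphi_2$, with a common partition $\Theta$. Call $(\theta_1,\theta_2)\in\Theta^2$ *linked* if, for every $k$, there are words $w_1\in\theta_1$ and $w_2\in\theta_2$ with $w_1\equiv_k w_2$. This means that no FO sentence separates the two classes, so the linked pairs are computable by Fact 2. Consider the following condition.

> $(\dagger)$ Some reduced tree can be labelled by linked pairs, of infinite-word classes at the leaves and finite-word classes elsewhere, so that its two projections satisfy $\varphi_1^*$ and $\varphi_2^*$, respectively.

This is a satisfiability question for coWMSO and is therefore decidable.

If $(\dagger)$ holds, then for every $k$ we obtain models of $\varphi_1$ and $\varphi_2$ with the same $\mathrm{sk}_k$. By Lemma 1, there is no separator.

Suppose that $(\dagger)$ fails. Choose $k$ so large that any two classes containing $\equiv_k$-equivalent words are linked. Let $L$ consist of the trees that have the same $\mathrm{sk}_k$ as some model of $\varphi_1$. Then $L$ contains no model of $\varphi_2$.

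Moreover, $T\in L$ iff we can replace each label of $\mathrm{sk}_k(T)$ by a $\Theta$-class that it meets, so that $\varphi_1^*$ holds. Set quantifiers can guess this relabelling. Thus $L$ satisfies condition (c) of Theorem 1, and it is the required separator.

Finally, by Theorem 1, a sentence $\varphi$ of $\mathcal L^{\mathrm S}$ has an equivalent in $\mathcal L^{\mathrm T}$ iff a coWMTL sentence separates $\varphi$ from $\neg\varphi$. ∎

Adding finite branching to $(\dagger)$ gives the same result over finitely-branching trees.

## IV. Connections with Temporal Logics

GMC [14] is the μ-calculus with modalities $\Diamond^{\ge k}\gamma$ ("at least $k$ children satisfy $\gamma$") and $\Box^{<k}\gamma$ ("fewer than $k$ children violate $\gamma$"). We write $\Diamond$ for $\Diamond^{\ge1}$ and $\mathsf{fork}$ for $\Diamond^{\ge2}\top$.

### A. One-Step Graded μ-Calculus

The *one-step sentences* of [2] are built inductively. Each has the form

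$$\sigma_1X_1\cdots\sigma_lX_l.\,\beta,\qquad l\ge0,\quad\sigma_i\in\{\mu,\nu\}.$$

Here $\beta$ is a Boolean combination of atoms and of modalities applied to Boolean combinations of atoms. An *atom* is an atomic proposition, a previously built one-step sentence, or one of the variables $X_i$, which must occur positively. By [2, Sec. IV-A], the set of nodes satisfying a one-step sentence is defined by an MTL formula.

The converse fails because each fixpoint block passes only one bit from a node to its parent. Let $a,b,c,e$ be distinct labels. Let $P$ be the property that some finite path from the root spells a word of $(ab)^*e$ once all letters $c$ are deleted.

This property is first-order. It asks for an $e$-node whose proper ancestors are labelled $a$, $b$ or $c$, with the letters $a$ and $b$, if any, alternating from an initial $a$ to a final $b$.

**Theorem 3.** *No one-step sentence defines $P$, even on finitely-branching trees.*

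*Proof.* Let $\vartheta_1,\dots,\vartheta_m$ list a one-step sentence $\vartheta_m$ and the sentences used to build it, in order of construction. Call two trees *$j$-alike* if they have the same root label and agree on $\vartheta_1,\dots,\vartheta_j$.

Suppose that two roots have the same label and that the trees at their children can be matched into $j$-alike pairs. Then the two trees are $j$-alike. Indeed, for $i\le j$, all variables of the outer block of $\vartheta_i$ evaluate to the set defined by $\vartheta_i$. So the modal formulas in its body have the same values at both roots. These values, the root label, and the root values of earlier sentences determine the outcome of the evaluation game for $\vartheta_i$ at the root.

By induction on $j$, we construct $j$-alike trees $T_0\not\models P$ and $T_1\models P$. For $j=0$, take the chains $c^\omega$ and $ce^\omega$. Given $T_0$ and $T_1$ for $j<m$, consider the four trees

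$$S_{il}=c\,(abT_i,\ bT_l),\qquad i,l\in\{0,1\}.$$

Each has a $c$-labelled root with two children, from which the paths $ab$ and $b$ lead to $T_i$ and $T_l$. By the observation above, all four are $j$-alike. Two of them agree on $\vartheta_{j+1}$ and are therefore $(j+1)$-alike.

Now $S_{il}\models P$ iff $i=1$, and $aS_{il}\models P$ iff $l=1$. If our two trees differ in $i$, we take them. Otherwise they differ in $l$, and we put an $a$-node on top of each.

For $j=m$, we obtain two trees that agree on $\vartheta_m$ but not on $P$. ∎

Both one-step calculi of [2] are thus strictly weaker than the logics into which they were embedded. Since the full one-step calculus is not subsumed by MPL [2], it is incomparable with MPL.

### B. The Fork Calculus

Theorem 1 suggests the repair: recursion has to be restricted at unary nodes only.

**Definition 2.** The *fork calculus* is the least set of GMC formulas such that:

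1. it contains the atomic propositions and $X\wedge\mathsf{fork}$, for every variable $X$;
2. it contains every formula obtained from a one-step sentence by substituting formulas of the calculus for atomic propositions, without capturing variables;
3. if it contains $\varphi$ and $X$ is positive in $\varphi$, then it contains $\mu X.\varphi$ and $\nu X.\varphi$.

A variable bound by rule 3 may occur under any number of modalities and fixpoints, but it is read only at forks. For example, $\nu X.\,p\wedge\Diamond\Diamond(X\wedge\mathsf{fork})$ belongs to the calculus.

**Theorem 4.** *The fork calculus is equivalent to MTL, and its alternation-free fragment is equivalent to NMTL. On finitely-branching trees, that fragment is therefore equivalent to WMTL.*

*Proof. From the calculus to the logics.* We translate every formula into one that quantifies over subtrees and sets of forks. Rule 1 is immediate, and rule 2 is handled by the translation of [2].

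In rule 3, the set $\varphi(X)$ depends only on $X\cap K$, where $K$ is the set of forks. By the Knaster–Tarski theorem,

$$x\in\nu X.\varphi\iff\exists Z\subseteq K\,\bigl(Z\subseteq\varphi(Z)\ \wedge\ x\in\varphi(Z)\bigr),$$

$$x\in\mu X.\varphi\iff\forall Z\subseteq K\,\bigl(\varphi(Z)\cap K\subseteq Z\ \to\ x\in\varphi(Z)\bigr).$$

By Lemmata 1 and 3, every sentence of the calculus defines a non-counting set. This set is MSO-definable, and it is NMSO-definable if the sentence is alternation-free. Theorem 1 places it in MTL, resp. NMTL.

*From the logics to the calculus.* Let $L$ be definable in MTL. By Theorem 1(c) and Fact 3, membership in $L$ is decided by an automaton running on $\mathrm{sk}_k(T)$. If $L$ is definable in NMTL, this automaton can be chosen weak. At inner nodes, each transition is equivalent to a positive Boolean combination of graded modalities applied to positive Boolean combinations of states (Appendix II).

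For every $\equiv_k$-class $c$, there is an alternation-free one-step sentence $\lambda_c$ that holds at a head $h$ iff $w_h\in c$. To obtain it, define $c$ in LTL by Fact 1, and translate

$$\mathsf X\psi\ \mapsto\ \neg\mathsf{fork}\wedge\Diamond\psi,\qquad \psi\,\mathsf U\,\chi\ \mapsto\ \mu Y.\,\chi\vee(\psi\wedge\neg\mathsf{fork}\wedge\Diamond Y).$$

Introduce a variable $X_{q,c}$ for each state $q$ and each class $c$ of finite words. Let $\sigma_q$ be $\nu$ if $\Omega(q)$ is even and $\mu$ otherwise. Let $I_q$ be the set of classes $c$ of infinite words such that $\delta(q,c)$ holds on the empty set of children. Put

$$\alpha_q=\bigvee_{c\in I_q}\lambda_c\ \vee\bigvee_{c\subseteq\Sigma^+}\Bigl(\lambda_c\wedge\sigma_qY.\bigl((X_{q,c}\wedge\mathsf{fork})\vee(\neg\mathsf{fork}\wedge\Diamond Y)\bigr)\Bigr).$$

Consider the system of fixpoint equations

$$X_{q,c}\ =_{\sigma_q}\ \delta(q,c)[\alpha_p/p]_{p\in Q},$$

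with higher priorities outermost.

In the evaluation game for $\alpha_q$ at a head, Eve must name the correct class of the stretch. If the stretch is finite, the play runs down to its fork, unfolds $X_{q,c}$, and performs the transition $\delta(q,c)$. This is the acceptance game on the skeleton, with finitely many extra steps per round. So $\alpha_{q_0}$ defines $L$, where $q_0$ is the initial state.

Solve the system by successive substitution, starting from the innermost equation. Each step uses rule 3, and replaces atoms $X\wedge\mathsf{fork}$ by formulas $\varphi\wedge\mathsf{fork}$, which rule 2 allows. The result is a sentence of the fork calculus.

If the automaton is weak, the equations of a given priority mention only that priority and lower ones. The lower ones have already been solved by sentences, and the remaining fixpoints are all of the same kind. The result is then alternation-free. ∎

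### C. Complexity

We assume that grades are written in unary. The following is proved in Appendix II.

**Theorem 5.** *Deciding whether a GMC sentence is equivalent to an MTL sentence is EXPSPACE-complete. Hardness already holds for alternation-free sentences.*

## V. Discussion

MTL now has the three descriptions that FO has on words: a non-counting criterion, an equivalent temporal language, and a decision procedure. The criterion and the decision procedure extend to the weak, Noetherian and co-weak variants. The completeness problem of [2] has a negative answer for the one-step calculi themselves and a positive one for the fork calculus. On arbitrary trees, the alternation-free fragment matches the Noetherian logic, as anticipated there.

Two questions remain open. First, our separation algorithm does not cover WMTL and NMTL, because the separator it builds guesses an arbitrary relabelling. Second, Theorem 1 and the Janin–Walukiewicz theorem [13] identify bisimulation-invariant MTL with the non-counting properties of the modal μ-calculus. The test $\mathsf{fork}$ is not bisimulation-invariant, however, and we do not know a natural modal syntax for this class.

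## References

[1] M. Agrawal, N. Kayal, N. Saxena. PRIMES is in P. *Ann. Math.* 160, 2004.

[2] M. Benerecetti, L. Bozzelli, F. Mogavero, A. Peron. Quantifying over trees in monadic second-order logic. *LICS*, 2023.

[3] M. Benerecetti, D. Della Monica, A. Matteo, F. Mogavero, G. Puppis. Deciding the common fragment of CTL with past and LTL. arXiv:2606.30405, 2026.

[4] A. Blumensath. Automata for enriched trees and applications. arXiv:2502.15316.

[5] J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, 1962.

[6] F. Carreiro, A. Facchini, Y. Venema, F. Zanasi. The power of the weak. *ACM Trans. Comput. Log.* 21, 2020.

[7] S. Cho, D. T. Huynh. Finite-automaton aperiodicity is PSPACE-complete. *Theor. Comput. Sci.* 88, 1991.

[8] V. Diekert, P. Gastin. First-order definable languages. In *Logic and Automata: History and Perspectives*, 2008.

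[9] P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, 1997.

[10] E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.

[11] K. Henckell. Pointlike sets: the finest aperiodic cover of a finite semigroup. *J. Pure Appl. Algebra* 55, 1988.

[12] D. Janin, G. Lenzi. On the relationship between monadic and weak monadic second order logic on arbitrary trees, with applications to the mu-calculus. *Fundam. Inform.* 61, 2004.

[13] D. Janin, I. Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. *CONCUR*, 1996.

[14] O. Kupferman, U. Sattler, M. Y. Vardi. The complexity of the graded μ-calculus. *CADE*, 2002.

[15] O. Kupferman, M. Y. Vardi. Weak alternating automata are not that weak. *ACM Trans. Comput. Log.* 2, 2001.

[16] A. Kurucz, V. Ryzhikov, Y. Savateev, M. Zakharyaschev. Deciding FO-rewritability of regular languages and ontology-mediated queries in linear temporal logic. *J. Artif. Intell. Res.* 76, 2023.

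[17] F. Moller, A. Rabinovich. Counting on CTL\*: on the expressive power of monadic path logic. *Inf. Comput.* 184, 2003.

[18] D. Niwiński, P. Parys, M. Skrzypczak. A dichotomy theorem for ordinal ranks in MSO. arXiv:2501.05385, 2025.

[19] T. Place, M. Zeitoun. Separating regular languages with first-order logic. *Log. Methods Comput. Sci.* 12, 2016.

[20] A. Potthoff, W. Thomas. Regular tree languages without unary symbols are star-free. *FCT*, 1993.

[21] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.

[22] S. Shelah. The monadic theory of order. *Ann. Math.* 102, 1975.

[23] W. Thomas. Logical aspects in the study of tree languages. *CAAP*, 1984.

[24] I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theor. Comput. Sci.* 275, 2002.

## Appendix I. Missing Proofs of Sections II and III

We eliminate first-order variables in the usual way. The atomic formulas are then $X\subseteq Y$, $X\subseteq P_a$, $\mathrm{Fin}(X)$ where available, and $X\le Y$. The last says that some node of $X$ is an ancestor of some node of $Y$.

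### A. Proof of Fact 3(3)

Among the atomic formulas, only $\mathrm{Fin}(X)$ is not already in MSO. For it, use an initial state $q$ of odd priority and a state $r$ of even priority. State $q$ requires finitely many children to receive $q$ and all others to receive $r$. State $r$ rejects at nodes of $X$ and is passed to all children. This automaton is correct by König's lemma. Disjunction is immediate, and negation is dualisation.

For $\exists X$, describe a positional strategy by labelling each non-root node $y$ with a relation $R_y\subseteq Q\times Q$. It contains $(p,q)$ if Eve offers $(y,q)$ when in state $p$ at the parent of $y$. The strategy is winning iff two conditions hold:

- the offers at all reachable positions satisfy their transitions;
- on every infinite branch, all infinite threads through the relations that start in the initial state satisfy the parity condition.

The second condition is ω-regular, so a deterministic parity word automaton checks it.

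The new automaton stores the set of reachable states and the state of this word automaton, whose priority it takes. Its transition guesses whether the current node is in $X$, and guesses the relations at the children by set quantifiers. It checks the first condition and requires each child to receive the updated state.

Every offer can be shrunk so that each child receives exactly one state. A winning strategy of this kind visits each node in one state only. It therefore determines a set $X$ and a winning strategy for the original automaton. The converse is immediate. ∎

### B. Proof of Lemma 2

Consider a word equipped with a tuple of sets of positions. Its *$0$-type* records the true atomic formulas, including $\mathrm{Fin}$, and whether the word is finite. Its *$(r+1)$-type* is the set of $r$-types of its expansions by one more set. For each $r$ and tuple length there are finitely many types. They are regular and can be computed [5].

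For every formula $\psi(\bar X)$ of quantifier rank at most $r$, we construct a sentence $\psi^*$. It is evaluated on the skeleton, with each head labelled by the $r$-type of its stretch together with the restriction of $\bar X$ to that stretch.

- An inclusion holds iff it holds in every stretch.
- $X\le Y$ holds iff it holds within some stretch, or there are heads $h<h'$ whose stretches meet $X$ and $Y$, respectively.
- $X$ is finite (resp. Noetherian) iff it is finite in every stretch and the stretches it meets form a finite (resp. Noetherian) set in the skeleton. This handles $\mathrm{Fin}(X)$.
- Boolean connectives commute with the translation.
- For $\exists X.\psi$, guess at each head an $(r-1)$-type belonging to its $r$-type, and evaluate $\psi^*$ on the new labelling.

In the weak (resp. Noetherian) case, the last step guesses types only on a finite (resp. Noetherian) set of heads, and only types in which $X$ is finite. Every other head receives the unique member of its type in which $X$ is empty. This uses only the quantifiers of $\mathcal L^{\mathrm S}$.

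For a sentence $\varphi$ of rank $r$, take for $\Theta$ the partition into $r$-types. ∎

## Appendix II. Missing Proofs of Section IV

### A. Transitions as Graded Modalities

The translation used in Theorem 4 is known (cf. [12]), and we include a short argument. On nonempty sets, a positive first-order transition is equivalent to a disjunction of *basic* sentences [6], [24]. A basic sentence says that there are distinct $y_1,\dots,y_m$ satisfying $\beta_1,\dots,\beta_m$, respectively, and that all other elements satisfy $\beta_0$. The $\beta_i$ are positive Boolean combinations of states.

Join each index $i\in M=\{1,\dots,m\}$ to the children that satisfy $\beta_i$. The basic sentence asks for a matching that covers $M$ and all children violating $\beta_0$. By the Mendelsohn–Dulmage theorem, it suffices to cover these two sets by separate matchings. By Hall's theorem, this is possible iff

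$$\bigwedge_{I\subseteq M}\Bigl(\Diamond^{\ge|I|}\bigvee_{i\in I}\beta_i\ \wedge\ \Box^{<|I|+1}\bigl(\beta_0\vee\bigvee_{i\in M\setminus I}\beta_i\bigr)\Bigr).$$

### B. Proof of Theorem 5

**Upper bound.** Let $\varphi$ have size $n$. Its evaluation game has a set $Q$ of $O(n)$ subformulas and priorities in $\{0,\dots,n\}$.

Consider a path of unary nodes spelling $u$, followed by an exit node. The *profile* $\pi(u)$ is a set of pairs $(\psi,E)$ with $\psi\in Q$ and $E\subseteq Q\times\{0,\dots,n\}$. It contains $(\psi,E)$ if Eve, starting from $\psi$ at the first node, can ensure that every play has one of two outcomes:

- she wins it without reaching the exit; or
- it reaches the exit at some $\psi'$, the largest priority seen being some $i$ with $(\psi',i)\in E$.

Profiles have exponential size, and those of letters are computable in exponential time. Moreover, $(\psi,E)\in\pi(uv)$ iff $(\psi,E')\in\pi(u)$, where

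$$E'=\bigl\{(\psi',i):\bigl(\psi',\{(\psi'',j):(\psi'',\max(i,j))\in E\}\bigr)\in\pi(v)\bigr\}.$$

Profiles thus form a finite semigroup whose product is computable in exponential time.

For a profile $s$, let $\mathcal A_s$ be the graded alternating parity automaton on contexts that plays the evaluation game at ordinary nodes. At a $\bullet$-node entered in $\psi$, Eve chooses $E$ with $(\psi,E)\in s$, and Adam chooses $(\psi',i)\in E$. The play records priority $i$ and continues from $\psi'$ at the child. By cutting and composing strategies at the ends of the inserted paths, $\mathcal A_{\pi(u)}$ accepts $C$ iff $C[u]\models\varphi$.

Hence $\varphi$ fails to be non-counting iff, for some $s=\pi(u)$ with idempotent power $e$, the automata $\mathcal A_e$ and $\mathcal A_{es}$ differ on a context. We guess $u$ letter by letter, storing only its profile, and then compute $e$ and $es$.

The two automata have polynomially many states and priorities, and transitions of exponential size. Comparing them reduces to emptiness tests, by dualisation and intersection. The algorithm of [14] is exponential in the number of states and priorities, and it uses transition formulas only by evaluating them. So it runs here in exponential time. Theorem 1 and Savitch's theorem give membership in EXPSPACE.

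**Lower bound.** We reduce from the following EXPSPACE-complete problem [9]. Given tiles, horizontal and vertical constraints, a first and a last tile, and $n\ge1$ in unary, decide whether some rectangle of width $2^n$ can be tiled.

Spell rectangles row by row, with a separator after each row, and number the columns from $0$. For $i\ge0$, let $K_i$ contain the spellings that obey all constraints except, possibly, the vertical ones outside column $i$. Each $K_i$ is FO-definable.

By Bertrand's postulate, there is a prime $N$ with $2^n<N<2^{n+1}$. For each such prime, put

$$L_N=\{\,w_{m-1}\#\cdots w_1\#\,w_0\# \;:\; N\mid m\text{ and }w_j\in K_{j\bmod N}\text{ for all }j\,\}.$$

Let $L=\bigcup_N L_N\cdot\mathrm{bin}(N)$, where the binary digits are fresh letters.

If $w$ spells a correct tiling, then $(w\#)^m\,\mathrm{bin}(N)\in L$ iff $N\mid m$.

Suppose instead that there is no tiling, so that $\bigcap_{i<N}K_i=\emptyset$. We check that $xu^my\in L_N\Leftrightarrow xu^{m+1}y\in L_N$ for all sufficiently large $m$, uniformly in $x,u,y$. Let $r$ be the number of letters $\#$ in $u$.

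- If $r=0$, this follows from the FO-definability of the $K_i$.
- If $r>0$ and $N\mid r$, the two words have the same blocks at the same indices modulo $N$, and the same number of blocks modulo $N$.
- If $N\nmid r$, the block spanning two consecutive copies of $u$ recurs at indices that differ by $r$. Since $N$ is prime, it occurs at every residue, so neither word is in $L_N$.

Thus every $L_N$ is aperiodic, and $L$ is FO-definable.

It remains to describe $L$ by a short sentence. A deterministic automaton reading from right to left recognises $L$ with polynomially many bits of state. It stores $N$, the block index modulo $N$, the column number, and a constant number of tiles and flags. Its transition function is computed by a circuit constructible in polynomial time, using [1] for primality.

Store each bit together with its negation. The circuit then needs only conjunctions, disjunctions, tests on the current letter, and bits of the previous state. Number its gates $g_1,\dots,g_s$ so that inputs come later and $g_1$ says whether the new state is accepting.

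Encode a letter $a$ by $h(a)=g_1\cdots g_s\,a$, and a word $w$ by the chain $h(w)\bot^\omega$. Consider the sentence

$$\mu X.\bigvee_{j\le s}(g_j\wedge\gamma_j),$$

where $\gamma_j$ computes gate $g_j$ using iterated modalities $\Diamond\cdots\Diamond$ of the appropriate lengths:

- a conjunction or disjunction reads $X$ at its input gates;
- a letter test reads the end of the current block;
- a previous-state bit reads $X$ at the corresponding output gate of the next block, or takes its initial value if $\bot$ follows the current block.

All references point strictly forward, so the fixpoint marks exactly the true gates. Conjoin this sentence with one saying that the tree is a chain of the required format, which is an LTL condition together with the absence of forks. We obtain an alternation-free sentence of polynomial size that defines the chains $h(L)\bot^\omega$.

If a tiling exists, this set counts modulo $N$, so it is not MTL-definable by Theorem 1. Otherwise it is FO-definable, by checking the format and relativising a definition of $L$ to the original letters. Since EXPSPACE is closed under complement, the problem is EXPSPACE-hard. ∎
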